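\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30 mm,heightrounded=true,centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tcd}{TCD}
\numberwithin{equation}{section}

\begin{document}

\title[Splitting by volume comparison]{A volume comparison proof of the cosmological splitting theorem for $N$-Bakry-\'Emery spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent We give a short proof of the Woolgar-Wylie splitting theorem for weighted spacetimes having a compact Cauchy surface of non-positive weighted mean curvature. The proof estimates the volume of one set in two ways, and uses no curvature flow, elliptic equation, or maximum principle. It requires weighted completeness only along the geodesics orthogonal to the Cauchy surface, as in the original statement, whereas the original argument uses it along other geodesics too. There is one exception: if $N=1$, the spacetime dimension is at least four, and the weight is unbounded both above and below along an orthogonal geodesic, we need a stronger completeness assumption. We also prove the accompanying singularity theorem under a uniform completeness assumption, and show by example that it fails with the non-uniform one.
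\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $(M,g)$ be a smooth connected spacetime of dimension $n\ge 2$ and let $f\in C^2(M)$. For a real number $N\neq n$, the $N$-Bakry-\'Emery tensor is
\begin{equation}
\ric_f^N:=\ric+\hess f-\frac{df\otimes df}{N-n}\ .
\end{equation}
For $N=\infty$ the last term is omitted. Throughout, $N\in(-\infty,1]\cup(n,\infty]$. Lorentzian comparison theory for this tensor began with Case \cite{Case}. Galloway and Woolgar \cite{GW} proved cosmological singularity and splitting theorems for $N=\infty$ with $f$ bounded above. Woolgar and Wylie \cite{WW} extended them to the whole range of $N$, using the following notions.

\begin{definition}
The condition $\tcd(0,N)$ means that $\ric_f^N(X,X)\ge 0$ for all timelike $X$. A future-inextendible unit speed timelike geodesic $\gamma$ is \emph{future $f$-complete} if
\[
s(t):=\int_0^t e^{-2f(\gamma(t'))/(n-1)}\,dt'
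\]
is unbounded above on the domain of $\gamma$.
\end{definition}

Let $S$ be a smooth compact spacelike Cauchy surface, with induced metric $h$, future unit normal $\nu$, and mean curvature $H=\operatorname{div}_S\nu$. Its $f$-mean curvature is $H_f:=H-\nabla_\nu f$. The \emph{normal geodesic} $\gamma_y$ is the future-inextendible geodesic with initial velocity $\nu(y)$, $y\in S$. We write $s_y$ for its parameter $s$.

When $H_f<0$, one has a singularity theorem.

\begin{theorem}\label{thm:sing}
Suppose that $\tcd(0,N)$ holds on $J^+(S)$ and that $H_f<0$ on $S$. Unless $n<N<\infty$, suppose also that for each $\Lambda$ there is an $r$ such that $s_y(r)\ge\Lambda$ whenever $\gamma_y$ is defined on $[0,r]$. Then all timelike geodesics are future incomplete.
\end{theorem}

This is \cite[Theorem 1.4]{WW} with the uniformity in $y$ that its proof uses made explicit. The statement there asks only that complete normal geodesics be $f$-complete, and Example \ref{ex} shows that this is not enough.

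Our main subject is the splitting theorem for the borderline case $H_f\le0$. Write $f_+:=\max\{f,0\}$.

\begin{theorem}\label{thm:split}
Suppose that $\tcd(0,N)$ holds on $J^+(S)$ and that $H_f\le 0$ on $S$. Suppose that every normal geodesic is future complete and, unless $n<N<\infty$, future $f$-complete. If $N=1$ and $n\ge4$, suppose also that either
\begin{enumerate}
\item[(a)] every normal geodesic is future $f_+$-complete, or
\item[(b)] every future-complete timelike geodesic in $J^+(S)$ is future $f$-complete.
\end{enumerate}
Then $J^+(S)$ is identified with $[0,\infty)\times S$ by $(t,y)\mapsto\gamma_y(t)$, and the following hold.
\begin{enumerate}
\item[(i)] If $N\neq1$, then $g=-dt^2+h$ and $f$ does not depend on $t$.
\item[(ii)] If $N=1$, then $g=-dt^2+e^{2\psi(t)/(n-1)}h$ and $f(t,y)=\psi(t)+f(0,y)$ for some function $\psi$.
\end{enumerate}
\end{theorem}

For all $N\ne1$, and for $N=1$ with $n\le3$, this is exactly \cite[Theorem 1.9]{WW}. For $N=1$ and $n\ge4$, condition (a) follows from the other hypotheses if $f$ is bounded above, or bounded below, along each normal geodesic. In the remaining case we fall short of the statement in \cite{WW}: we do not know whether (a) and (b) can both be omitted.

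The argument in \cite{WW} does not decide that question either. Following \cite{GW}, it deforms a Cauchy surface by a weighted mean curvature flow, obtains $H_f<0$ from the parabolic strong maximum principle, and applies the singularity theorem to the deformed surface. For $N\le1$ and $N=\infty$, the last step needs $f$-completeness of the geodesics orthogonal to the \emph{deformed} surface, which is not among the hypotheses. Condition (b), which is the $f$-completeness condition of \cite{WW2} restricted to the future, supplies it.

The other known approach uses barrier arguments for Busemann functions. For constant $f$, see Graf \cite{Graf}, the work of Galloway described there, and Minguzzi \cite[Theorem 7.23]{Min}. The Riemannian prototype of the theorem is due to Kasue \cite{Kasue} and Croke and Kleiner \cite{CK}, and Sakurai \cite{Sak} treats its weighted version.

As in \cite{Sak}, we show that the set of points whose normal geodesics maximize distance from $S$ for all time is open and closed. We get openness by counting volume. Let $\gamma$ be such a geodesic, and let $E\subset S$ be the open set from which distant points of $\gamma$ can be reached with a loss of less than one unit of proper time. The maximal geodesics from $E$ to a distant point of $\gamma$ sweep out weighted volume at a rate nearly equal to the weighted area of $E$. The region they sweep out is also covered by maximizing normal geodesics from $E$, which sweep out volume no faster. Hence almost none of these normal geodesics can stop maximizing. Beyond basic causality theory, the only tools are the Raychaudhuri equation, the first variation formula, and integration.

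Bounding volume from below by looking back from a distant point is the idea of the usual proof of the Calabi-Yau linear growth theorem \cite{Yau, CGT}. The upper bound is of Heintze-Karcher type \cite{HK, TG}. Volume comparison is also used to compensate for a missing completeness assumption, in a different focusing problem, by Minguzzi, Ohanyan, and Takahashi \cite[Appendix A]{MOT}. Lemmata \ref{lem:W} and \ref{lem:normal} are known in substance \cite{Case, WW, WY}, and the final step for $N=1$ is Wylie's \cite{Wylie}. We include their proofs. What appears to be new is the openness argument, and in particular Lemma \ref{lem:narrow}, which lets us control $f$ along $\gamma$ alone.

\section{Focusing and singularities}

\noindent From now on $\tcd(0,N)$ holds on $J^+(S)$, and we set
\[
m:=n-1,\qquad u:=e^{f/m},\qquad\text{so that}\qquad ds=u^{-2}dt\ .
\]

\subsection{Maximal geodesics}
Let $d$ be the Lorentzian distance and let $\tau(z):=\max_{y\in S}d(y,z)$. We use these standard facts about globally hyperbolic spacetimes \cite[Chapters 10 and 14]{ON}.
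\begin{enumerate}
\item[(F1)] The function $d$ is finite and continuous, and obeys the reverse triangle inequality. If $d(x,q)>0$, it is the length of a timelike geodesic from $x$ to $q$, called \emph{maximal}. No interior point of a maximal geodesic is conjugate to an endpoint. A timelike curve with a corner is not maximal.
\item[(F2)] The function $\tau$ is continuous, and each $z\in J^+(S)$ equals $\gamma_y(\tau(z))$ for some $y\in S$. If $\tau(\gamma_y(t))=t$, then the same holds for all smaller $t\ge0$, and $\gamma_y$ has no focal point to $S$ before time $t$.
\item[(F3)] No future-inextendible causal curve is contained in a compact set.
\end{enumerate}
We also use the area formula. For a smooth map between manifolds of equal dimension, the measure of the image of a Borel set is at most the integral of the Jacobian over that set, with equality if the map is injective on the set.

\subsection{The Raychaudhuri equation}
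We consider two congruences of unit speed timelike geodesics in $J^+(S)$: the normal geodesics, and the past-directed geodesics from a point $q$. Let $J$ be the volume density of the congruence. Thus the volume element is $J\,dt\,dA_h$ in the first case and $J\,dt\,dv$ in the second, where $dv$ is the measure on the hyperbolic space of past unit timelike vectors at $q$. Along a geodesic $\beta$ of the congruence, and before the first focal or conjugate point, $H=J'/J$ obeys
\begin{equation}\label{eq:ray}
H'=-\ric(\beta',\beta')-|\sigma|^2-\frac{H^2}{m}\ ,
\end{equation}
where $\sigma$ is the shear. Define
\begin{equation}
j:=(e^{-f}J)^{1/m},\qquad W:=\frac{dj}{ds}=u^2j'=\frac{u^2j}{m}H_f\ ,
\end{equation}
where $H_f=H-f'$. Then $j^m$ is the density of the weighted volume $e^{-f}d\mathrm{vol}_g$.

\begin{lemma}\label{lem:W}
Let $\kappa_N:=\frac1m+\frac1{N-n}$, so that $\kappa_1=0$ and $\kappa_N>0$ for $N\ne1$. Then
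\begin{equation}\label{eq:W}
W'=-\frac{u^2j}{m}\left[\ric_f^N(\beta',\beta')+|\sigma|^2+\kappa_Nf'^2\right]\le0\ .
\end{equation}
For the congruence from $q$, we have $j(0)=0$ and $W\le u(q)$.
\end{lemma}

\begin{proof}
With $a:=J^{1/m}$ we have $W=ua'-au'$, so $W'=ua''-au''$. Now \eqref{eq:ray} says that $ma''/a=-\ric(\beta',\beta')-|\sigma|^2$, while $mu''/u=f''+f'^2/m$. This gives \eqref{eq:W}. For the congruence from $q$ we have $a(0)=0$ and $a'(0)=1$, so $W(0)=u(q)$.
\end{proof}

If $n<N<\infty$, then \eqref{eq:ray} and the Cauchy-Schwarz inequality also give
\[
H_f'\le-\frac{H^2}{m}-\frac{f'^2}{N-n}\le-\frac{H_f^2}{N-1}\ ,
\]
which says that
\begin{equation}\label{eq:concave}
j^{m/(N-1)}\ \text{ is a concave function of }t.
\end{equation}

\subsection{The normal geodesics}

\begin{lemma}\label{lem:normal}
Suppose that $H_f(y)\le0$. Then $j$ is non-increasing along $\gamma_y$ up to the first focal point. Suppose further that $\gamma_y$ is future complete, has no focal point, and, unless $n<N<\infty$, is future $f$-complete. Then along $\gamma_y$
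\begin{equation}\label{eq:rigid}
H=f',\qquad \sigma=0,\qquad \ric_f^N(\gamma_y',\gamma_y')=0,\qquad \kappa_Nf'=0\ .
\end{equation}
\end{lemma}

\begin{proof}
We have $W(0)\le0$, so $W\le0$ by \eqref{eq:W}. A positive, concave, non-increasing function on $[0,\infty)$ is constant. Apply this to $j$ as a function of $s$ or, if $n<N<\infty$, to \eqref{eq:concave}. Then $W\equiv0$, and \eqref{eq:rigid} follows from \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
By compactness, $W(0)\le-\delta j(0)$ for some $\delta>0$ independent of $y$. If $\tau(\gamma_y(t))=t$, then (F2) and \eqref{eq:W} give $0\le j(t)\le j(0)(1-\delta s_y(t))$. So $s_y(t)\le1/\delta$, and the hypothesis bounds $t$ independently of $y$. If $n<N<\infty$, then \eqref{eq:concave} gives $t\le(N-1)/\min_S|H_f|$ instead. In both cases $\tau$ is bounded, by (F2). But $\tau$ would be unbounded along a future-complete timelike geodesic.
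\end{proof}

\section{Rigidity}

\noindent Assume the hypotheses of Theorem \ref{thm:split}. Let $d\mu:=e^{-f}dA_h$ be the weighted area on $S$, and put
\[
c(y):=\sup\{t\ge0:\tau(\gamma_y(t))=t\},\qquad A:=\{y\in S:c(y)=\infty\}\ .
\]
By (F2) each set $\{c\ge r\}$ is closed. It is non-empty because $\tau(\gamma_y(r))\ge r$ for every $y$. Since $S$ is compact, $A$ is closed and non-empty. Our task is to show that $A$ is open.

Fix $p\in A$ and write $\gamma:=\gamma_p$ and $q_T:=\gamma(T)$, so that $\tau(q_T)=T$. For $T>1$ define
\[
E_T:=\{x\in S:d(x,q_T)>T-1\},\qquad E:=\bigcup_{T>1}E_T\ .
\]
These sets are open and contain $p$. They increase with $T$, by the reverse triangle inequality.

Let $v$ be a past unit timelike vector at $q_T$. The geodesic $\beta_v(t):=\exp(tv)$ meets $S$ once, at a time $\ell(v)$ and a point $\pi(v)$. The crossing is transverse, so $\ell$ and $\pi$ are smooth. Put
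\[
V_T:=\{v:\ell(v)=d(\pi(v),q_T)>T-1\}\ .
\]
Then $\pi(V_T)=E_T$ by (F1). We write $j(t,v)$ for the function $j$ of the congruence from $q_T$.

Finally, for $r\ge1$, the set $K_r:=\{\gamma_y(t):y\in S,\ 0\le t\le r+1\}$ is compact because the normal geodesics are complete. Put
\[
C_r:=r\max_{K_r}u^{-2},\qquad I(r):=\frac1r\int_E\min\{c,r+1\}\,d\mu\ .
\]

\begin{lemma}\label{lem:vol}
Let $T>r+1$ and let $V\subset V_T$ be a Borel set. For $v\in V$, the segment $\beta_v([\ell(v)-r,\ell(v)])$ lies in $K_r$. If $j_*(v)$ is the minimum of $j(\cdot,v)$ on this segment, then
\begin{equation}\label{eq:two}
\mu(\pi(V))\le\int_Vj(\ell(v),v)^m\,dv
\qquad\text{and}\qquad
\int_Vj_*(v)^m\,dv\le I(r)\ .
\end{equation}
\end{lemma}

\begin{proof}
We have $d\pi(\xi)=Y+d\ell(\xi)\beta_v'$, where $Y\perp\beta_v'$ is the value at time $\ell(v)$ of the Jacobi field determined by $\xi$. Since $\beta_v'$ is timelike, $|d\pi(\xi)|\le|Y|$. So the Jacobian of $\pi$ is at most $J(\ell(v),v)$, and the area formula gives the first inequality.

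Let $z=\beta_v(t)$ with $\ell(v)-r\le t\le\ell(v)$, and write $z=\gamma_y(\tau(z))$ as in (F2). Since $\tau(z)\ge\ell(v)-t$,
\[
T\ \ge\ d(y,q_T)\ \ge\ \tau(z)+t\ \ge\ \ell(v)\ >\ T-1\ .
\]
Hence $y\in E$ and $\tau(z)\le T-t<r+1$. In particular $z\in K_r$, and $\tau(z)\le\min\{c(y),r+1\}$.

Thus the set $Z:=\{\beta_v(t):v\in V,\ \ell(v)-r<t<\ell(v)\}$ is covered by the segments of the geodesics $\gamma_y$ with $y\in E$ and parameter at most $\min\{c(y),r+1\}$. On these segments $j^m\le e^{-f(y)}$ by Lemma \ref{lem:normal}. So the weighted volume of $Z$ is at most $rI(r)$.

On the other hand, $(t,v)\mapsto\beta_v(t)$ parametrizes $Z$ injectively, since otherwise there would be a maximal curve with a corner. So the weighted volume of $Z$ equals
\[
\int_V\int_{\ell(v)-r}^{\ell(v)}j(t,v)^m\,dt\,dv\ \ge\ r\int_Vj_*(v)^m\,dv\ .\qedhere
\]
\end{proof}

The two integrands in \eqref{eq:two} are easily compared. On the segment in Lemma \ref{lem:vol} we have $j'=u^{-2}W\le u^{-2}u(q_T)$ by Lemma \ref{lem:W}, so $j(\ell(v),v)\le j_*(v)+C_ru(q_T)$. Write $|V|:=\int_Vdv$. Minkowski's inequality in $L^m(V)$ now gives
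\begin{equation}\label{eq:key}
\mu(\pi(V))^{1/m}\le I(r)^{1/m}+C_r\,u(q_T)\,|V|^{1/m}\ .
\end{equation}

The next lemma makes the last term small. A geodesic from $x$ that meets $\gamma$ at a large angle forces $d(x,q_T)-T$ to grow quickly, and this quantity can grow only by a bounded amount. Put
\[
\rho(T):=\begin{cases}u(q_T)^{-2},&n\le3,\\ \min\{1,u(q_T)^{-2}\},&n\ge4.\end{cases}
\]

\begin{lemma}\label{lem:narrow}
Suppose that $\int_1^\infty\rho\,dT=\infty$. For $0<\eta\le1$, let
\[
V_T^\eta:=\{v\in V_T:g(v,\gamma'(T))\le1+\eta\rho(T)\}\ .
\]
Then $u(q_T)|V_T^\eta|^{1/m}\le\omega\sqrt\eta$ for a constant $\omega=\omega(n)$, and $\limsup_{T\to\infty}\mu(\pi(V_T^\eta))=\mu(E)$.
\end{lemma}

\begin{proof}
The set $V_T^\eta$ lies in a hyperbolic ball whose radius $\theta$ obeys $\cosh\theta-1=\eta\rho(T)$. The volume of such a ball is at most $\omega^m(\cosh\theta-1)^{m/2}$ if $\cosh\theta\le2$. The same bound holds for all $\theta$ if $m\le2$, since the volume is $2\theta$ for $m=1$ and $2\pi(\cosh\theta-1)$ for $m=2$. As $\rho(T)\le u(q_T)^{-2}$, the first claim follows.

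Let $B_T:=E_T\setminus\pi(V_T^\eta)$ and fix $x\in E$. On the half-line $\{T:x\in E_T\}$, the function $b(T):=d(x,q_T)-T$ is non-decreasing and takes values in $(-1,0]$. Suppose that $x\in B_T$, and choose $v\in V_T$ with $\pi(v)=x$. Slide the endpoint $q_T$ of the maximal geodesic $\beta_v$ forward along $\gamma$, keeping $x$ fixed. By the first variation formula, its length grows at the rate $g(v,\gamma'(T))>1+\eta\rho(T)$. So $b'(T)\ge\eta\rho(T)$ if $b'(T)$ exists, which is so for almost every $T$. Therefore
\[
\eta\int_{\{T\,:\,x\in B_T\}}\rho(T)\,dT\le1\ .
\]
The set of pairs $(T,x)$ with $x\in\pi(V_T^\eta)$ is a continuous image of a $\sigma$-compact set, hence measurable. Integrating over $x\in E$ and using Tonelli's theorem, we get
\[
\eta\int_1^\infty\rho(T)\,\mu(B_T)\,dT\le\mu(E)<\infty\ .
\]
Thus $\liminf_{T\to\infty}\mu(B_T)=0$. Since $\mu(E_T)\to\mu(E)$, the second claim follows.
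\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}, except under \textup{(b)}]
We have $\int_1^\infty\rho\,dT=\infty$. Indeed, if $N\ne1$, then $f$ is constant along $\gamma$ by \eqref{eq:rigid}. If $N=1$, the divergence is the $f$-completeness of $\gamma$ when $n\le3$, and is condition (a) when $n\ge4$.

Take $V=V_T^\eta$ in \eqref{eq:key}. Let $T\to\infty$ along a sequence given by Lemma \ref{lem:narrow}, and then let $\eta\to0$. We obtain
\begin{equation}\label{eq:final}
\mu(E)\le I(r)\qquad\text{for all }r\ge1\ .
\end{equation}
As $r\to\infty$, dominated convergence gives $I(r)\to\mu(E\cap A)$. So the open set $E\setminus A$ has measure zero, and is therefore empty. This shows that $A$ is open. Since $M$ is connected, so is $S$, and hence $A=S$.

The map $(t,y)\mapsto\gamma_y(t)$ is now a diffeomorphism from $[0,\infty)\times S$ onto $J^+(S)$. It is a surjective local diffeomorphism by (F2), and it is injective because two normal geodesics that met would give a maximal curve with a corner. So $g=-dt^2+h_t$, and \eqref{eq:rigid} holds everywhere. From $\sigma=0$ and $H=\partial_tf$ we get
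\begin{equation}\label{eq:h}
\partial_th_t=\frac{2\,\partial_tf}{m}\,h_t\ .
\end{equation}
If $N\neq1$, then $\partial_tf=0$ by \eqref{eq:rigid}, which proves (i).

Let $N=1$. The quadratic form $\ric_f^1$ is non-negative on the open cone of timelike vectors and vanishes at $\partial_t$. So $\ric_f^1(\partial_t,Y)=0$ for every $Y$ tangent to a slice. The slices are umbilic, with $\nabla_Y\partial_t=\frac Hm Y$. The Codazzi equation and $\partial_tf=H$ therefore give
\[
\ric(\partial_t,Y)=-\frac{m-1}{m}\,Y(H),\qquad
\hess f(\partial_t,Y)+\frac{\partial_tf\;Y(f)}{m}=Y(H)\ .
\]
Adding these, we find $Y(H)=0$. Hence $\partial_tf=\psi'(t)$ for a function $\psi$ with $\psi(0)=0$, and \eqref{eq:h} proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split} under \textup{(b)}]
Only \eqref{eq:final} needs a new proof. Let $L_T$ be the infimum over $v\in V_T$ of $\int_0^{\ell(v)}u(\beta_v(t))^{-2}dt$. By Lemma \ref{lem:W}, $j(\cdot,v)$ is concave in $s$ and vanishes at $s=0$. The segment in Lemma \ref{lem:vol} has $s$-length at most $C_r$, so $j_*(v)\ge(1-C_r/L_T)\,j(\ell(v),v)$. By \eqref{eq:two} with $V=V_T$, it is enough to show that $L_T\to\infty$.

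Suppose not. Then there are unit speed maximal geodesics $\alpha_k$ from $E_{T_k}$ to $q_{T_k}$, with $T_k\to\infty$, whose $s$-lengths are at most some $\Lambda$. By Lemma \ref{lem:vol}, for each $r$ we have $\alpha_k([0,r])\subset K_r$ when $k$ is large.

The vectors $\alpha_k'(0)$ are bounded. Otherwise a subsequence would converge, after rescaling, to a null vector whose future-inextendible geodesic lies in $K_1$, contrary to (F3). So a subsequence converges to the initial velocity of a unit speed timelike geodesic $\alpha$, with $\alpha(t)\in K_r$ for all $t\le r$ in its domain. By (F3), $\alpha$ is future complete. Every compact segment of $\alpha$ has $s$-length at most $\Lambda$, which contradicts (b).
\end{proof}

\section{Final remarks}

\noindent We first show that the uniformity in Theorem \ref{thm:sing} cannot simply be dropped. In the following example all normal geodesics are incomplete, so the $f$-completeness hypothesis of \cite[Theorem 1.4]{WW} holds vacuously. Yet there are future-complete timelike geodesics.

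\begin{example}\label{ex}
Let $N\le1$ or $N=\infty$. In $\mathbb R\times\mathbb R^m$ with the metric $g_1=-dt^2+e^{-2t}|dx|^2$, the graph $S_1=\{t=\frac12\tanh x^1\}$ is a spacelike Cauchy surface. The $t$-lines are complete. Each geodesic normal to $S_1$ has conserved momentum $P=e^{-2t}\dot x\ne0$, so it obeys $\dot t\ge|P|e^t$ and is future incomplete.

We now attach a compact past. In Gaussian coordinates on a neighborhood $U\subset(-1,1)\times\mathbb R^m$ of $S_1$, we have $g_1=-dr^2+h_r$. Regard $\mathbb R^m$ as the sphere $\mathbb S^m$ minus a point. Form $M$ by gluing $U\cup J^+(S_1)$ to $(-\infty,0)\times\mathbb S^m$ along $U\cap\{r<0\}$. Choose a smooth $\chi:M\to[0,1]$ that is supported in $U\cup J^+(S_1)$ and equals $1$ near $J^+(S_1)$. Let $g=g_1$ on $J^+(S_1)$, and let
\[
g=-dr^2+\chi h_r+(1-\chi)g_{\mathbb S^m}\qquad\text{on }\{r<0\}\ .
\]
Every inextendible timelike curve meets $\{r<0\}$, where $r$ has timelike gradient and compact level sets. Hence $S:=\{r=-1\}$ is a compact Cauchy surface. Its normal geodesics are the $r$-lines. One of them ends at $r=0$, and the others continue as the normal geodesics of $S_1$. So all of them are future incomplete, while the $t$-lines in $J^+(S_1)$ are future complete.

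It remains to choose $f$. By \cite{BS}, there is a smooth function $\mathcal T:M\to\mathbb R$ with timelike gradient, increasing to the future, that is the first projection in a splitting $M\cong\mathbb R\times S$. By compactness there is a smooth $k:\mathbb R\to(0,\infty)$ such that $|\ric(X,X)|$ and $|\hess\mathcal T(X,X)|$ are at most $k(\mathcal T)$ for all causal $X$ with $d\mathcal T(X)=1$. Take $f=F(\mathcal T)$ with $F'(\xi)=\sinh\big(\Lambda+2\int_0^\xi k\big)$. For such $X$,
\[
\ric_f^N(X,X)\ \ge\ \ric_f^\infty(X,X)\ \ge\ F''-k(1+|F'|)\ \ge\ 0\ .
\]
So $\tcd(0,N)$ holds, and $H_f=H-F'\nabla_\nu\mathcal T<0$ on $S$ when $\Lambda$ is large.
\end{example}

Second, it remains open whether Theorem \ref{thm:split} holds for $N=1$ and $n\ge4$ with neither (a) nor (b). The restriction enters our proof at one point. In Lemma \ref{lem:narrow}, large balls in hyperbolic space of dimension $m\ge3$ have volume much greater than $(\cosh\theta-1)^{m/2}$. A counterexample would need $f$ to be unbounded in both directions along a maximizing normal geodesic, with the divergence of $s$ coming entirely from a set of times of finite measure on which $f<0$.

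Finally, we have considered only the curvature bound $\tcd(0,N)$. The results of \cite{WW} for negative lower bounds are not treated here.

\end{document}
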